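# Γ-limits of elastic energies with voids: a short proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi, Donnarumma and Friedrich proved compactness and integral representation for Γ-limits of heterogeneous linearly elastic energies with voids. They also identified the limit densities, the jump density only for $d=2$ and $p\ge2$. We give a short proof of both results, based on one elementary rigidity lemma. The identification now holds for all $d\ge 2$ and $p>1$.

## 1. Results

Let $d\ge2$, $1<p<\infty$, and let $\Omega\subset\mathbb R^d$ be a bounded open Lipschitz set. Write $\mathcal H=\mathcal H^{d-1}$, and let $\gamma_k$ be the volume of the unit ball of $\mathbb R^k$. Pairs $U=(u,E)$ *converge* if $u$ and $\chi_E$ converge in measure. For open $A$ let

$$\mathcal G(A)=\{(u,E): u\in GSBD^p(A),\ E\text{ has finite perimeter in }A,\ u=0\text{ on }E\},$$
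$$\mathcal W(A)=\{(u,E)\in\mathcal G(A): u\in SBV^p(A;\mathbb R^d),\ J_u\subset\partial^*E\}.$$

Inclusions between surfaces are meant up to $\mathcal H$-null sets, and $E^0$ is the set where $E$ has density zero.

Fix $\varepsilon_n\downarrow0$, constants $0<\alpha<\beta$, and Borel functions $f_n,g_n$ with

$$f_n(x,0)=0,\quad \alpha|\operatorname{sym}\xi|^p\le f_n(x,\xi)\le\beta(1+|\operatorname{sym}\xi|^p),\quad \alpha\le g_n(x,\nu)=g_n(x,-\nu)\le\beta .$$

For $U\in\mathcal W(A)$ set

$$\mathcal E_n(U,A)=\int_A f_n(x,e(u))\,dx+\operatorname{Per}_n(E,A),\qquad \operatorname{Per}_n(E,A)=\int_{A\cap\partial^*E}g_n(x,\nu_E)\,d\mathcal H,$$

and set $\mathcal E_n(U,A)=+\infty$ otherwise.

Given $x\in\Omega$, a matrix $\xi$, a vector $\zeta\ne0$ and a unit vector $\nu$, put

$$\ell_\xi(y)=\xi y,\qquad H^\pm=\{y:\pm(y-x)\cdot\nu>0\},\qquad H_n^\pm=\{y:\pm(y-x)\cdot\nu>\varepsilon_n\}.$$

The three cell problems use the following data. The last two columns are needed only for Theorem 2.

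| density | $k$ | $\bar U$ | $\bar U_n$ | restricted competitors |
|---|---|---|---|---|
| $f_0(x,\xi)$ | $d$ | $(\ell_\xi,\emptyset)$ | $\bar U$ | $(v,\emptyset)$, $v\in W^{1,p}$ |
| $g_0(x,\nu)$ | $d-1$ | $(0,H^-)$ | $\bar U$ | $(0,D)$ |
| $h_0(x,\zeta,\nu)$ | $d-1$ | $(\zeta\chi_{H^+},\emptyset)$ | $(\zeta\chi_{H_n^+},(H_n^+\cup H_n^-)^c)$ | $(\zeta\chi_{S^+},D)$ |

In the last row, $S^+,S^-,D$ partition the cell into sets of finite perimeter with $\mathcal H(\partial^*S^+\cap\partial^*S^-)=0$.

**Theorem 1.** There is a subsequence such that, for every open $A\subset\Omega$, the Γ-limit $\mathcal E_0(U,A)$ of $\mathcal E_n(\cdot,A)$ exists at every $U\in\mathcal G(\Omega)$, and

$$\mathcal E_0(U,A)=\int_A f_0(x,e(u))\,dx+\int_{A\cap\partial^*E}g_0(x,\nu_E)\,d\mathcal H+\int_{A\cap J_u\cap E^0}h_0(x,[u],\nu_u)\,d\mathcal H. \tag{1}$$

At every $U\notin\mathcal G(A)$ the Γ-limit is $+\infty$. Each density is given by

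$$\limsup_{\rho\to0}\frac{m(\bar U,B_\rho(x))}{\gamma_k\rho^k},\qquad m(U,B)=\inf\{\mathcal E_0(V,B):V\in\mathcal G(B),\ V=U\text{ near }\partial B\}. \tag{2}$$

All three densities are finite, and $g_0,h_0$ are positive.

This is [ADF, Theorem 2.1]. Its clause "$+\infty$ otherwise" must be read locally, since a pair that vanishes on $A$ has zero energy there whatever it does outside. If $\mathcal H(\partial A)<\infty$, for example if $A=\Omega$, every pair in $\mathcal G(A)$ extends by $(0,\emptyset)$ to $\mathcal G(\Omega)$, so the theorem gives the Γ-limit at every pair. For rougher $A$ and pairs in $\mathcal G(A)$ without an extension, we claim (1) only on open sets $A'\Subset A$.

Let $\hat m_n(\rho)$ be the infimum of $\mathcal E_n(\cdot,B_\rho(x))$ over the restricted competitors that equal $\bar U_n$ near $\partial B_\rho(x)$.

**Theorem 2.** Along any subsequence as in Theorem 1, and for all $x,\xi,\zeta,\nu$, each density equals

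$$\limsup_{\rho\to0}\liminf_{n\to\infty}\frac{\hat m_n(\rho)}{\gamma_k\rho^k}=\limsup_{\rho\to0}\limsup_{n\to\infty}\frac{\hat m_n(\rho)}{\gamma_k\rho^k}. \tag{3}$$

In particular, $h_0$ does not depend on $\zeta$. Moreover $h_0\ge2g_0$, with equality if every $g_n$ is continuous.

### Previous work

Relaxation of such energies is due to Braides, Chambolle and Solci [BCS], and in linear elasticity to Crismale and Friedrich [CF]. Solci treated scalar periodic homogenization (see [ADF]).

The only previous proof of Theorem 1 that I know is in [ADF]. It adapts the theory developed for cracks in [CFS, FPS]. It uses two fundamental estimates, separate blow-up constructions at bulk and surface points, the relaxation theorem of [CF], and the Korn inequality of Cagnetti, Chambolle and Scardia [CCS].

Theorem 2 contains [ADF, Proposition 2.2 and Theorem 2.4]. There the densities are identified almost everywhere, and $h_0$ only for $d=2$, $p\ge2$. For discontinuous $g_n$, the equality of the two limits in (3) for $h_0$ is assumed. That proof also uses polyhedral approximation and a piecewise Korn–Poincaré inequality [Fr, FS], which is known only in the plane (see also [La]).

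### What is new

- One gluing lemma serves the energies $\mathcal E_n$, their limit, and all blow-ups. It follows from slicing and Vitali's covering lemma. The proof of Theorem 1 is complete at the end of Section 4.
- A separation lemma (Lemma 8) replaces the piecewise Korn–Poincaré inequality. It removes the restrictions on $d$ and $p$.

We use no result from [ADF, CCS, CF, CFS, FPS, Fr, FS].

The framework is classical: localization [DM2] and the global method [BFM]. The simplex argument in Lemma 3 follows the idea of Chambolle, Conti and Francfort [CCF]. The dyadic summations are Campanato's, the choice of a layer in Lemma 6 is De Giorgi's, and Lemma 7 is a Lipschitz truncation in the style of [AF].

## 2. Tools

We quote three facts about $GSBD^p$.

**(S) Slicing** [DM1, Theorems 6.2, 8.1, 9.1]. The set $J_u$ is rectifiable with normal $\nu_u$. For every unit vector $\tau$ and almost every line parallel to $\tau$, the restriction of $u\cdot\tau$ is in $SBV_{\rm loc}$ and has derivative $e(u)\tau\cdot\tau$. It jumps exactly at the points of $J_u$ where $[u]\cdot\tau\ne0$, between the values $u^\pm\cdot\tau$.

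**(C) Closure** [DM1, Theorem 11.3]. Let $u_n\in GSBD^p(A)$ converge in measure to $u$, with $\|e(u_n)\|_p$ and $\mathcal H(J_{u_n})$ bounded. Then $u\in GSBD^p(A)$, and both quantities are lower semicontinuous.

**(D) Density** [CC, Theorem 1.1]. Every $u\in GSBD^p(\Omega)$ is the limit in measure of functions $u_n\in SBV^p\cap L^\infty$ with $e(u_n)\to e(u)$ in $L^p$ and $\mathcal H(J_{u_n}\triangle J_u)\to0$.

Fact (D) is used only for the crude bound (10). All other quoted results are textbook material [AFP, DM2, EG, St], together with the classical Korn inequality in $W_0^{1,p}$.

Put $\sigma=1-1/p$, $\Sigma_U=J_u\cup\partial^*E$, and

$$\mathcal I(U,A)=\int_A(1+|e(u)|^p)\,dx+\mathcal H(A\cap\Sigma_U).$$

On $\mathcal W(A)$ we have

$$\alpha\big(\mathcal I(U,A)-|A|\big)\le\mathcal E_n(U,A)\le\beta\,\mathcal I(U,A). \tag{4}$$

A *rigid motion* is an affine map $a$ with $e(a)=0$. We write $M$ for the Hardy–Littlewood maximal operator.

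**Coverings.** Let $\mu$ be a finite measure. Suppose each point of a set $X$ is the centre of a ball of radius $r\le r_0$ with $\mu(B_r)>c\,r^{d-1}$. Vitali's lemma gives an open union of balls $\omega\supset X$, within distance $5r_0$ of $X$, such that

$$\operatorname{Per}\omega+|\omega|/r_0\le C\mu(\mathbb R^d)/c. \tag{5}$$

Also, by the definition of $\mathcal H$, a set $\Gamma$ with $\mathcal H(\Gamma)<\infty$ lies in an open union of balls with perimeter at most $C\mathcal H(\Gamma)+\eta$, for any $\eta>0$. The radii and the total volume can be made arbitrarily small.

**Adding a void.** Let $(u,E)\in\mathcal G(A)$, and let $\omega$ have finite perimeter. Suppose $u\in SBV^p$ is bounded off $\omega$ and $J_u\subset\partial^*E\cup\operatorname{int}\omega$. Then $(u\chi_{\omega^c},E\cup\omega)\in\mathcal W(A)$, because the new function cannot jump where $E\cup\omega$ has density $0$ or $1$.

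For $U\in\mathcal W(A)$ we may take $\omega=\{|u|>t\}$. By the coarea formula, $\mathcal H(A\cap\partial^*\omega\setminus J_u)\to0$ along some sequence $t\to\infty$. So *we may assume that each displacement in a recovery sequence is bounded*.

**Affine maps.** In the rest of this section, $Q$ is a ball of radius $r$, or its intersection with an open convex circular cone with vertex at the centre. Constants may depend on the aperture. Every affine map $a$ satisfies

$$|Q\cap\{|a|\le\lambda\}|\,\sup_Q|a|\le C\lambda|Q|. \tag{6}$$

Indeed, if $\sup_Q|a|>2\lambda$, the sublevel set lies in a slab of width $Cr\lambda/\sup_Q|a|$. Thus a bound for $a$ on a fixed fraction of $Q$ extends to all of $Q$, up to a constant.

**Lemma 3 (rigidity).** Let $u:Q\to\mathbb R^d$ be measurable, let $\lambda>0$, and let $I\subset Q$ satisfy $|I|\ge2^{-d-1}|Q|$. Call $(y,z)$ *bad* if

$$|(u(z)-u(y))\cdot(z-y)|>\lambda|z-y|.$$

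Suppose the bad pairs in $I\times Q$ have measure at most $\kappa|Q|^2$. Then there is a rigid motion $a$ with $|u-a|\le C\lambda$ outside a fraction $C\kappa$ of $Q$.

*Proof.* We may assume that $r=1$ and that $\kappa$ is small. Choose $y_0,\dots,y_d$ independently and uniformly in $I$. For suitable constants $c,C>0$, each of the following events has probability at least $3/4$:

- the points span a simplex of volume at least $c$;
- no pair $(y_i,y_j)$ is bad;
- the set $X$ of those $z$ for which some $(y_i,z)$ is bad has measure at most $C\kappa$.

Fix points with all three properties, and let $b$ be affine with $b(y_i)=u(y_i)$. Then $|e(b)(y_i-y_j)\cdot(y_i-y_j)|\le C\lambda$, so $|e(b)|\le C\lambda$ by polarization. For $z\notin X$,

$$(u-b)(z)\cdot(z-y_i)=(u(z)-u(y_i))\cdot(z-y_i)-e(b)(z-y_i)\cdot(z-y_i)=O(\lambda).$$

Subtracting these relations bounds $(u-b)(z)\cdot(y_i-y_0)$ for every $i$. Hence $|u-b|\le C\lambda$ off $X$. Take $a(z)=b(z)-e(b)(z-y_0)$. ∎

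To count bad pairs, fix $w$ with $|w|\le2r$, and let $y$ range over $Q\cap(Q-w)$. For any Borel set $\Gamma$, Fubini's theorem gives

$$|\{y:[y,y+w]\cap\Gamma\ne\emptyset\}|\le2r\,\mathcal H(\Gamma\cap Q),\qquad \Big|\Big\{y:\int_{[y,y+w]}|e(u)|>\lambda\Big\}\Big|\le\frac{2r}\lambda\int_Q|e(u)|. \tag{7}$$

Take $\Gamma=J_u$ and integrate in $w$. By (S), Lemma 3 yields the following.

**Corollary 4.** For $u\in GSBD^p(Q)$ and $\lambda>0$ there is a rigid motion $a$ with $|u-a|\le\lambda$ outside a fraction

$$Cr^{1-d}\Big(\mathcal H(J_u\cap Q)+\lambda^{-1}\int_Q|e(u)|\Big)$$

of $Q$.

In particular, there is $c_0=c_0(d)>0$ with the following property. If a ball $B$ of radius $r$ satisfies $\mathcal H(J_u\cap B)\le c_0r^{d-1}$ and $\int_B|e(u)|\le t|B|$ with $t>0$, then some rigid motion $a_B$ satisfies

$$|u-a_B|\le Ctr\quad\text{outside a fraction }10^{-d}\text{ of }B. \tag{8}$$

## 3. Gluing

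The idea is to turn every ball that contains much surface into void. Outside these balls, the two voids coincide and the two displacements are close in $L^p$.

**Lemma 5.** Let $P$ be a bounded open set, let $\delta,\lambda>0$, and put $L=\{\operatorname{dist}(\cdot,\partial P)<7\delta\}$. Suppose $U=(u,E)$ and $V=(v,F)$ belong to $\mathcal G(L)$ and

$$\big|L\cap\big(\{|u-v|>\lambda\}\cup(E\triangle F)\big)\big|\le\tfrac12|B_\delta|.$$

Then there is $W\in\mathcal G(L)$ that, outside a compact subset of $L$, equals $U$ on $P$ and $V$ off $P$, and

$$\mathcal I(W,L)\le C(d,p)\big(\mathcal I(U,L)+\mathcal I(V,L)+(\lambda/\delta)^p|L|\big).$$

If $U,V\in\mathcal W(L)$ and $u,v$ are bounded, then $W\in\mathcal W(L)$.

*Proof.* Put $\varphi=\min\{1,\operatorname{dist}(\cdot,P^c)/\delta\}$, $T=\{0<\varphi<1\}$ and $\Sigma=L\cap(\Sigma_U\cup\Sigma_V)$. Consider the points $x\in T$ with $\mathcal H(\Sigma\cap B_r(x))>c_0r^{d-1}$ for some $r\le\delta$. By (5) they lie in an open set $\omega\Subset L$ with $\operatorname{Per}\omega\le C\mathcal H(\Sigma)$.

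Let $z=u-v$, and let $x\in T\setminus\omega$ be a point of approximate continuity of $z$. Take any $t>M(\chi_L|e(z)|)(x)$, and let $a_j$ be given by (8) for $z$ on $B_{2^{-j}\delta}(x)$. By (6),

$$|a_0(x)|\le C(\lambda+t\delta),\qquad |a_j(x)-a_{j+1}(x)|\le Ct\,2^{-j}\delta,\qquad a_j(x)\to z(x).$$

Summing gives

$$|z|\le C\lambda+C\delta\,M(\chi_L|e(z)|)\quad\text{a.e. on }T\setminus\omega. \tag{9}$$

The same argument applies to $(\chi_E-\chi_F)e_1$, with $\lambda=0$ and zero strain. It shows that $E=F$ a.e. on $T\setminus\omega$. We may therefore define $W=(w,D)$ by

$$w=(\varphi u+(1-\varphi)v)\chi_{\omega^c},\qquad D=E\cup\omega\ \text{ on }\{\varphi>0\},\qquad D=F\cup\omega\ \text{ on }\{\varphi<1\}.$$

By (9) and the maximal theorem,

$$\int_{L\setminus\omega}|\nabla\varphi|^p|z|^p\le C(\lambda/\delta)^p|L|+C\int_L|e(z)|^p.$$

The product rule on slices now gives $W\in\mathcal G(L)$, with $\Sigma_W\subset\Sigma\cup\partial^*\omega$ and

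$$|e(w)|\le|e(u)|+|e(v)|+|\nabla\varphi||z|\chi_{\omega^c}.$$

This proves the estimate.

Under the last assumptions, $w\in SBV^p$. Consider a point where $D$ has density $0$. There $E$ has density $0$ if $\varphi>0$, and $F$ has density $0$ if $\varphi<1$. So $w$ has no jump at $\mathcal H$-almost every such point. Nor does it jump where $D$ has density $1$. Hence $J_w\subset\partial^*D$. ∎

**Lemma 6.** Let $\emptyset\ne K\subset A'\subset A\subset\Omega$, with $K$ compact and $A',A$ open. Let $U_n\in\mathcal W(A')$ and $V_n\in\mathcal W(A\setminus K)$ have uniformly bounded energies and displacements in $L^\infty$. Suppose both converge to $U$ on their domains. Then there are $W_n\in\mathcal W(A)$ converging to $U$, equal to $V_n$ outside a compact subset of $A'$, with

$$\mathcal E_n(W_n,A)\le\mathcal E_n(U_n,A')+\mathcal E_n(V_n,A\setminus K)+o(1).$$

*Proof.* Let $\delta_n\to0$ so slowly that, for large $n$, the set $\{|u_n-v_n|>\delta_n\}\cup(E_n\triangle F_n)$ has measure at most $\frac12|B_{\delta_n}|$ in $A'\setminus K$.

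Among the sets $P=\{\operatorname{dist}(\cdot,K)<t\}$, at least $c/\delta_n$ have layers $L$ that are disjoint and lie in $A'\setminus K$. By (4), one of these layers satisfies $\mathcal I(U_n,L)+\mathcal I(V_n,L)=O(\delta_n)$, and in particular $|L|=O(\delta_n)$.

Apply Lemma 5 there with $\lambda=\delta=\delta_n$. Use $U_n$ on $P\setminus L$ and $V_n$ on the rest of $A\setminus L$. ∎

## 4. Proof of Theorem 1

### Step 1. The Γ-limit exists and is a measure

Let $\mathcal E'$ and $\mathcal E''$ be the lower and upper Γ-limits. By (4) and (C), if $\mathcal E'(U,A)<\infty$, then $U\in\mathcal G(A)$ and

$$\mathcal I(U,A)\le|A|+C\mathcal E'(U,A).$$

Now let $U\in\mathcal G(\Omega)$, and take $u_n$ from (D). Cover $A\cap J_{u_n}$ by balls of vanishing total volume, and add them to the void of $(u_n\chi_{E^c},E)$. The resulting pairs lie in $\mathcal W(A)$ and converge to $U$. They show that

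$$\mathcal E''(U,A)\le C\,\mathcal I(U,A). \tag{10}$$

Apply Lemma 6, use (10) on $A\setminus K$, and let $K\uparrow A'$. For all open $A'\subset A$ we get

$$\mathcal E''(U,A)\le\mathcal E''(U,A')+C\,\mathcal I(U,A\setminus A'). \tag{11}$$

By compactness of Γ-convergence [DM2, Theorem 8.5], we can choose a subsequence for which $\mathcal E'=\mathcal E''$ on all finite unions of rational balls in $\Omega$. Exhaust $A$ by such sets. Then (11) shows that $\mathcal E'(U,A)=\mathcal E''(U,A)=:\mathcal E_0(U,A)$, and that this set function is inner regular.

It is clearly increasing and additive on disjoint open sets. It is also subadditive: apply (11) to $A=A_1\cup A_2$ and $A'=P\cup(A_2\setminus\overline P)$, with open sets $P\Subset A_1$ increasing to $A_1$.

By the De Giorgi–Letta criterion [AFP, Theorem 1.53], $\mathcal E_0(U,\cdot)$ extends to a Borel measure, which is bounded by $C\mathcal I(U,\cdot)$. As a Γ-limit, $\mathcal E_0$ is lower semicontinuous. It inherits from $\mathcal E_n$ locality and invariance under $u\mapsto u+a\chi_{E^c}$ for rigid motions $a$.

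Fix $U\in\mathcal G(\Omega)$ and put $\mu=\mathcal L^d+\mathcal H\llcorner\Sigma_U$. Then $\mathcal E_0(U,\cdot)=\psi\mu$ for some density $\psi$, which we now compute.

### Step 2. Almost every small ball is almost minimal

We claim that

$$\psi(x)=\lim_{\rho\to0}\frac{m(U,B_\rho(x))}{\mu(B_\rho(x))}\quad\text{for }\mu\text{-a.e. }x. \tag{12}$$

Suppose not. Since $m\le\mathcal E_0$, there are $\eta>0$ and a set of positive outer $\mu$-measure whose points are centres of arbitrarily small balls with

$$m(U,B)<\mathcal E_0(U,B)-\eta\mu(B).$$

Shrinking each ball slightly, we may assume $\mu(\partial B)=0$.

By the Vitali–Besicovitch theorem, for each $j$ there are finitely many such balls, disjoint and of radius at most $1/j$, with total $\mu$-measure at least a fixed $c>0$. Replacing $U$ by a suitable competitor in each ball gives $U_j\in\mathcal G(\Omega)$ with

$$\mathcal E_0(U_j,\Omega)\le\mathcal E_0(U,\Omega)-\eta c.$$

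In particular, $\mathcal I(U_j,\Omega)$ is bounded.

If $z\in GSBD^p$ has compact support in a ball $B$ of radius $r$, slicing in the coordinate directions gives

$$\int_B\min\{1,|z|\}\le Cr\Big(\int_B|e(z)|+\mathcal H(J_z)\Big).$$

Apply this in each ball to $u_j-u$ and to $(\chi_{E_j}-\chi_E)e_1$, and sum. We obtain $U_j\to U$, which contradicts lower semicontinuity. This proves (12).

### Step 3. Blow-up

Write $B_\rho=B_\rho(x)$. Let $k=d$ off $\Sigma_U$ and $k=d-1$ on $\Sigma_U$. At $\mu$-a.e. $x$, we have $\mu(B_\rho)/(\gamma_k\rho^k)\to1$, and $\rho^{-k}\mathcal I(U,B_\rho)$ has a finite limit.

At $\mu$-a.e. $x$ we now find a model pair $V=(v,F)$ and numbers $\lambda_\rho>0$ such that

$$\big|B_{2\rho}\cap\big(\{|u-v|>\lambda_\rho\}\cup(E\triangle F)\big)\big|=o(\rho^d),\qquad(\lambda_\rho/\rho)^p\rho^d=o(\rho^k). \tag{13}$$

*Bulk points.* At a.e. $x\in E$, take $V=(0,\mathbb R^d)$.

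Almost every $x\notin E$ lies in $E^0$, is a Lebesgue point of $e(u)$, and satisfies $\mathcal H(\Sigma_U\cap B_\rho)=o(\rho^d)$. Put $\xi=e(u)(x)$ and apply Corollary 4 to $u-\ell_\xi$ on $B_{2\rho}$. This gives (13) with $\lambda_\rho=o(\rho)$ and $V=(\ell_\xi+a_\rho,\emptyset)$. The rigid motion $a_\rho$ affects neither $m(V,\cdot)$ nor $\mathcal I(V,\cdot)$.

*Surface points.* Here $\Sigma_U$ is the disjoint union of $\partial^*E$ and $J_u\cap E^0$. Let $\nu=\nu_E$ on the first set and $\nu=\nu_u$ on the second. At $\mathcal H$-a.e. point, $\Sigma_U$ has approximate tangent plane $\nu^\perp$, and $\int_{B_r}|e(u)|^p=o(r^{d-1})$.

Fix a sign and $c\in(0,1)$, and let $Q_r=\{y\in B_r:\pm(y-x)\cdot\nu>c|y-x|\}$. Tangency and Hölder's inequality give

$$\mathcal H(J_u\cap Q_r)=o(r^{d-1}),\qquad r^{1-d}\int_{Q_r}|e(u)|=o(r^\sigma).$$

Corollary 4 gives rigid motions $a_r$ with $|u-a_r|=o(r^\sigma)$ outside a fraction $o(1)$ of $Q_r$. By (6),

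$$|a_r(x)-a_s(x)|+r|\nabla a_r-\nabla a_s|=o(r^\sigma)\qquad(r/2\le s\le r).$$

Since $\sigma>0$, summing over dyadic radii below $r$ gives $a_r(x)=b^\pm+o(r^\sigma)$ for some vector $b^\pm$. Since $\sigma<1$, summing over dyadic radii above $r$ gives $|\nabla a_r|=o(r^{\sigma-1})$.

Thus $|u-b^\pm|=o(r^\sigma)$ outside a fraction $o(1)$ of $Q_r$. In particular, $b^\pm$ does not depend on $c$. Letting $c\to0$ slowly yields (13) with $\lambda_\rho=o(\rho^\sigma)$ and $v=b^\pm$ on $H^\pm$. On $\partial^*E$ we take $F=H^-$, and there $b^-=0$. On $J_u\cap E^0$ we take $F=\emptyset$, and there $b^\pm=u^\pm(x)$.

### Step 4. Changing the boundary datum

Fix $\theta\in(0,1)$. Take $P=B_{(1+\theta/2)\rho}$ and $\delta=\theta\rho/14$, so that $L=B_{(1+\theta)\rho}\setminus\overline{B_\rho}$. For small $\rho$, (13) allows us to apply Lemma 5 to $U$ and $V$, and

$$\mathcal I(U,\overline L)+\mathcal I(V,\overline L)+(\lambda_\rho/\delta)^p|L|\le C_x\theta\rho^k.$$

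Extend any competitor for $m(U,B_\rho)$ by the glued pair. Since $\mathcal E_0\le C\mathcal I$,

$$m(V,B_{(1+\theta)\rho})\le m(U,B_\rho)+C_x\theta\rho^k.$$

The same inequality holds with $U$ and $V$ exchanged. Let $\rho\to0$ and then $\theta\to0$. By (12),

$$\psi(x)=\lim_{\rho\to0}\frac{m(V,B_\rho)}{\gamma_k\rho^k}.$$

By invariance under rigid motions, this limit is $f_0(x,e(u)(x))$ at bulk points, $g_0(x,\nu_E)$ on $\partial^*E$, and $h_0(x,[u],\nu_u)$ on $J_u\cap E^0$. At bulk points of $E$, both the limit and $f_0(x,0)$ are zero. This proves (1).

The densities are finite by (10). For positivity, slice a competitor for $g_0$ or $h_0$ in a direction orthogonal to neither $\nu$ nor $\zeta$. This gives $\mathcal I\ge c\rho^{d-1}$, so $g_0,h_0>0$ by the lower bound in Step 1. ∎

## 5. Two replacement lemmas

Theorem 2 requires us to remove a small jump set from a bulk competitor, and a small strain from a jump competitor.

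**Lemma 7.** Given $R>0$ and $\theta\in(0,1)$, there is $\kappa>0$ with the following property. Let $z\in SBV^p(\mathbb R^d;\mathbb R^d)$ vanish outside $B_1$, with $\|e(z)\|_p\le R$ and $\mathcal H(J_z)\le\kappa$. Then some $w\in W^{1,p}$ with compact support in $B_{1+\theta}$ satisfies

$$\int_{\{w\ne z\}}(1+|e(w)|^p)\le\theta.$$

*Proof.* The maximal theorem gives $\int_0^\infty\lambda^{p-1}|\{M|e(z)|>\lambda\}|\,d\lambda\le CR^p$. So for each $\Lambda\ge2$ there is $\lambda\in[\Lambda,\Lambda^2]$ with

$$\lambda^p|\{M|e(z)|>\lambda\}|\le CR^p/\log\Lambda.$$

Let $O$ be the open set of centres of balls $B_r$ with $\int_{B_r}|e(z)|>\lambda|B_r|$ or $\mathcal H(J_z\cap B_r)>c_0r^{d-1}$. Balls of the second kind have $r\le C\kappa^{1/(d-1)}$. By (5),

$$\lambda^p|O|\le CR^p/\log\Lambda+C\Lambda^{2p}\kappa.$$

Choose $\Lambda$ large and then $\kappa$ small. Then this bound is as small as we wish, and $O\subset B_{1+\theta/2}$.

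For $\eta\in(0,1)$ put $r(x)=\frac1{10}\max\{\eta,\operatorname{dist}(x,O^c)\}$. Take a Whitney partition of unity $(\varphi_i)$ on $\mathbb R^d$ for this radius function. Thus $\varphi_i$ is supported in $B_{r_i/2}(x_i)$ with $r_i=r(x_i)$, the supports have bounded overlap, and $|\nabla\varphi_i|\le C/r_i$.

Let $y_i\in O^c$ be nearest to $x_i$. Let $a_i$ be given by (8) on $B_{20r_i}(y_i)$ with $t=\lambda$, choosing $a_i=0$ if $z$ vanishes on that ball. If the supports of $\varphi_i$ and $\varphi_j$ meet, then $19/21\le r_j/r_i\le21/19$, and both balls contain $B_{7r_i}(x_i)$. By (6), $|a_i-a_j|\le C\lambda r_i$ there.

Hence $w_\eta=\sum\varphi_ia_i$ satisfies $|e(w_\eta)|\le C\lambda$ and is supported in a fixed ball. By (6) and approximate continuity, $w_\eta\to z$ a.e. off $O$ as $\eta\to0$. Korn's inequality gives a weak limit point $w\in W^{1,p}$, with $w=z$ off $O$ and $|e(w)|\le C\lambda$. The integral in the statement is at most $C\lambda^p|O|$. ∎

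**Lemma 8 (separation).** Given $R,\eta>0$, there is $\kappa>0$ with the following property. Let $v\in SBV^p(B_3;\mathbb R^d)$ satisfy $\mathcal H(J_v)\le R$ and $\|e(v)\|_p\le\kappa$. Then there is a set $S\subset B_2$ of finite perimeter with

$$|v|\le\eta\text{ on }S,\qquad|(B_2\cap\{v=0\})\setminus S|\le\eta,\qquad\mathcal H(B_2\cap\partial^*S\setminus J_v)\le\eta.$$

The set $S$ will be a sublevel set of $|v|$, with two parts removed. One is a small union of balls. The other consists of the thin tubes where $|v|$ is small only because a piece of material rotates about a nearby axis.

*Proof.* Constants $C$ depend only on $d$ and $p$. Fix $\Lambda$ large, and then $\delta$ small, both depending only on $d$ and $p$.

*Step 1: choice of a level.* For $t>0$ put $u=v/t$. For a unit vector $\tau$, let $\Gamma_\tau$ be the set of points of $J_u$ where $|u^+\cdot\tau|$ or $|u^-\cdot\tau|$ lies in $[\delta,1/\delta]$. Define a measure on $B_3$ by

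$$\mu(X)=\int_{\mathbb S^{d-1}}\mathcal H(X\cap\Gamma_\tau)\,d\tau+|X\cap\{\delta\le|u|\le1/\delta\}|+\int_X|e(u)|^p.$$

The intervals $[t\delta,t/\delta]$ are disjoint for $t=\eta\delta^{3i}$, $i=1,\dots,j$. Hence one of these values of $t$ gives

$$\mu(B_3)\le C(R+1)/j+(\kappa\eta^{-1}\delta^{-3j})^p.$$

Fix that $t$. Choosing $j$ large and then $\kappa$ small makes $\mu(B_3)$ as small as we wish.

Call $x\in B_2$ *regular* if $\mu(B_r(x))\le\delta^{2p}r^{d-1}$ for all $r\le1$. By (5), the other points lie in an open set $\omega$ with

$$|\omega|+\operatorname{Per}\omega\le C\delta^{-2p}\mu(B_3).$$

Define three nested sets

$$I=\{1\le|u|\le\Lambda\},\qquad I'=\{\tfrac12\le|u|\le\Lambda\},\qquad I''=\{\delta^{1/2}\le|u|\le\delta^{-1/2}\}.$$

Let $Z$ be the open set of $y\in B_2$ such that $I$ fills more than half of some ball $B_r(y)$ with $r\le1/2$. The weak maximal inequality gives $|Z|\le C\mu(B_3)$. Put

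$$S_0=(B_2\cap\{|u|<2\})\setminus Z,\qquad S=S_0\setminus\omega.$$

The first two assertions of the lemma hold.

We shall prove that *$S_0$ has density $0$ or $1$ at every regular point where $u$ has an approximate limit*. Such a limit exists $\mathcal H$-a.e. off $J_v$. Since $\omega$ is open, it follows that $B_2\cap\partial^*S\subset J_v\cup\partial^*\omega$. This gives the last assertion, and Federer's criterion [EG, §5.11] gives finite perimeter.

Fix such a point $x$, with approximate limit $u(x)$. From now on $B_r=B_r(x)$.

*Step 2: rigidity on active balls.* Call $r\le1$ *active* if $|I''\cap B_r|\ge2^{-d-1}|B_r|$. By regularity, no $r\ge1/2$ is active.

Let $r$ be active. For $(y,z)\in(I''\cap B_r)\times B_r$ put $\tau=(z-y)/|z-y|$. Discard the pair if

$$|u(y)\cdot\tau|<2\delta,\quad\text{or}\quad[y,z]\cap\Gamma_\tau\ne\emptyset,\quad\text{or}\quad\int_{[y,z]}|e(u)|>\delta r^\sigma.$$

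The first condition confines $z$ to a slab of width $C\delta^{1/2}r$. Regularity and Hölder's inequality give $\int_{B_r}|e(u)|\le C\delta^2r^{d-1+\sigma}$. So, integrating (7) in polar coordinates, we find that the other two conditions discard measure at most $C\delta r^{2d}$.

For almost every remaining pair, follow $u\cdot\tau$ from $y$ to $z$. Its modulus starts in $[2\delta,\delta^{-1/2}]$ and changes by at most $\delta$ before the first jump. That jump would therefore lie in $\Gamma_\tau$, so there is none. Hence $|(u(z)-u(y))\cdot\tau|\le\delta r^\sigma$.

Lemma 3 now gives a rigid motion $a_r$ with

$$|u-a_r|\le C\delta r^\sigma\quad\text{outside a fraction }C\delta^{1/2}\text{ of }B_r. \tag{14}$$

Put $N(r)=\sup_{B_r}|a_r|$. From (6) and (14) we obtain two rules.

**(a)** If $r$ is active and $1/4\le N(r)\le\delta^{-1/4}$, then $r/2$ and $2r$ are active. Indeed, $I''$ then fills all but a fraction $C\delta^{1/2}$ of $B_r$.

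**(b)** If $r$ and $2r$ are active, then $|a_r-a_{2r}|\le C\delta r^\sigma$ on $B_{2r}$. Therefore

$$N(r)-C\delta r^\sigma\le N(2r)\le2N(r)+C\delta r^\sigma.$$

Along any dyadic chain, the errors in (b) sum to at most $C\delta$.

*Step 3: if $|u(x)|\le2$ and $I'$ fills at least a quarter of some $B_r$ with $r\le1$, then $x\in Z$.*

Such an $r$ is active, and (6) and (14) give $1/3\le N(r)\le C\Lambda$. We find an active radius $s$ with $\Lambda/5\le N(s)\le\Lambda/2$. If $r$ itself is not one, there are two cases.

- If $N(r)<\Lambda/5$, double the radius while $N<\Lambda/5$. By (a) and (b), the radii stay active and $N\ge1/4$. The process must stop, because active radii are less than $1/2$.
- If $N(r)>\Lambda/2$, halve the radius while $N>\Lambda/2$. The radii stay active and $N\le C\Lambda+1\le\delta^{-1/4}$. The process must stop, because otherwise (6) and (14) would give $N(2^{-i}r)\to|u(x)|\le2$.

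In both cases, (b) shows that the final radius $s$ is as required. By (6), $|a_s|\ge2$ outside a fraction $C/\Lambda$ of $B_s$. By (14), $I$ fills more than half of $B_s$. So $x\in Z$.

*Step 4: density.* If $|u(x)|>2$ or $x\in Z$, then $S_0$ has density $0$ at $x$.

Otherwise, by Step 3, $I'$ fills less than a quarter of every $B_r$ with $r\le1$. Hence $|u(x)|\le1/2$, and $I$ has density $0$ at $x$.

Let $s\le1/2$, and let $y\in Z\cap B_s$ with corresponding radius $r$. Since $B_r(y)\subset B_{r+s}$, we have $r^d/2<(r+s)^d/4$, so $r\le Cs$. The weak maximal inequality gives

$$|Z\cap B_s|\le C|I\cap B_{Cs}|=o(s^d).$$

Thus $S_0$ has density $1$ at $x$. ∎

## 6. Proof of Theorem 2

Fix a row of the table and write $B_\rho=B_\rho(x)$. Constants may depend on $\xi$ and $\zeta$. Let $m_n(\rho)$ be the infimum of $\mathcal E_n(\cdot,B_\rho)$ over *all* pairs equal to $\bar U_n$ near $\partial B_\rho$. We extend competitors by $\bar U_n$.

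For fixed $\theta\in(0,1)$ and all small $\rho$, we prove

$$m(\bar U,B_{(1+\theta)\rho})\le\liminf_n\hat m_n(\rho)+C\theta\rho^k, \tag{15}$$
$$\limsup_n m_n(\rho)\le m(\bar U,B_\rho), \tag{16}$$
$$\hat m_n((1+\theta)\rho)\le m_n(\rho)+C\theta\rho^k\quad\text{for large }n. \tag{17}$$

Dividing by $\gamma_k\rho^k$ and letting $n\to\infty$, $\rho\to0$ and $\theta\to0$ then gives (3).

**Proof of (15).** Almost minimizers for $\hat m_n(\rho)$ are precompact. This follows from the Korn and Rellich theorems in the first row, and from compactness of sets of finite perimeter in the other two. Every limit equals $\bar U$ outside $B_\rho$. Apply the Γ-liminf inequality on $B_{(1+\theta)\rho}$.

**Proof of (16).** Let $V$ be a competitor for $m(\bar U,B_\rho)$, equal to $\bar U$ outside $K=\overline{B_{\rho'}}$ with $\rho'<\rho$. Apply Lemma 6, with $A'=A=B_\rho$, to a recovery sequence for $V$ and to $\bar U_n$. Then let $\rho'\uparrow\rho$.

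**Proof of (17).** Take a competitor $(v,F)$ with energy at most $m_n(\rho)+\theta\rho^k\le C\rho^k$.

For $g_0$, replace $v$ by $0$.

For $f_0$, put $z(y)=\rho^{-1}(v-\ell_\xi)(x+\rho y)$. Then $\|e(z)\|_p\le C$ and $\mathcal H(J_z)\le C\rho$. For small $\rho$, Lemma 7 gives $w$. Since $e(w)=e(z)$ a.e. on $\{w=z\}$, the function $\ell_\xi+\rho\,w((\cdot-x)/\rho)$ is the required competitor.

For $h_0$, rescale $B_\rho$ to $B_1$ without changing the values of $v$. Then $\mathcal H(J_v\cap B_3)\le C$ and $\|e(v)\|_p^p\le C\rho^{p-1}$. For small $\rho$, Lemma 8 applies with $\eta=\min\{\theta^2,|\zeta|/2\}$ and gives a set $S$.

On $B_2\setminus B_1$, the function $v$ takes only the values $0$ and $\zeta$. So $S$ differs there from $\{v=0\}$ by volume at most $\theta^2$. By Fubini's theorem, for some $r\in(1,1+\theta/2)$ we can replace $S$ by $\{v=0\}$ outside $B_r$ and create at most $2\theta$ of boundary on $\partial B_r$.

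Now $\partial^*S\setminus\partial^*F$ lies in $\overline{B_r}$ and has measure at most $3\theta$. Cover it by an open set $\omega\Subset B_{1+\theta}$ with $\operatorname{Per}\omega\le C\theta$, and put

$$D=F\cup\omega,\qquad S^-=S\setminus D,\qquad S^+=(S\cup D)^c.$$

At almost every point of $\partial^*S^+\cap\partial^*S^-$, the set $S$ would have density $1/2$ and $D$ would have density $0$. This is impossible, since $\partial^*S\subset\partial^*F\cup\omega$. So $(\zeta\chi_{S^+},D)$ is a restricted competitor. After scaling back, the added energy is at most $C\theta\rho^{d-1}$. This proves (17), and hence (3).

It remains to compare $g_0$ and $h_0$. Write $\hat m_n^g$ and $\hat m_n^h$ for their cell values. For fixed $\rho$, the part of $\partial B_\rho$ outside $H_n^+\cup H_n^-$ has area $o(1)$ as $n\to\infty$.

**The inequality $h_0\ge2g_0$.** For a restricted competitor $(\zeta\chi_{S^+},D)$, the boundaries $\partial^*S^\pm$ are essentially disjoint subsets of $\partial^*D$ in $B_\rho$. Hence

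$$\operatorname{Per}_n(S^+,B_\rho)+\operatorname{Per}_n(S^-,B_\rho)\le\operatorname{Per}_n(D,B_\rho).$$

Both $S^-$ and $B_\rho\setminus S^+$, continued by $H^-$ outside $B_\rho$, compete for $\hat m_n^g((1+\theta)\rho)$. Thus

$$2\hat m_n^g((1+\theta)\rho)\le\hat m_n^h(\rho)+C\theta\rho^{d-1}+o(1),$$

and (3) gives the claim.

**The inequality $h_0\le2g_0$ for continuous $g_n$.** Fix $n$ and a competitor $(0,S)$ for $\hat m_n^g(\rho)$. Let $w$ be a mollification of $\chi_S$. Since $|D\chi_S|(\partial B_\rho)=0$, the mollifications converge strictly in $BV(B_\rho)$. The coarea formula and Reshetnyak's continuity theorem [AFP, Theorem 2.39] give

$$\int_0^1\operatorname{Per}_n(\{w>t\},B_\rho)\,dt\longrightarrow\operatorname{Per}_n(S,B_\rho)$$

as the mollification radius tends to zero.

For a small enough radius, there are therefore regular values $0<t_1<t_2<1$ of $w$ with

$$\operatorname{Per}_n(\{w>t_i\},B_\rho)\le\operatorname{Per}_n(S,B_\rho)+\varepsilon_n\qquad(i=1,2).$$

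We may also assume that $w=1$ on $H_n^-\setminus B_\rho$ and $w=0$ on $H_n^+\setminus B_\rho$.

Put $S^-=\{w>t_2\}$ and $S^+=\{w<t_1\}$ inside $B_\rho$, and $S^\pm=H_n^\pm$ outside. These sets have disjoint closures, by continuity of $w$. With $D=(S^+\cup S^-)^c$ they form a restricted competitor in $B_{(1+\theta)\rho}$. Hence

$$\hat m_n^h((1+\theta)\rho)\le2\hat m_n^g(\rho)+C\theta\rho^{d-1}+o(1).$$

By (3), $h_0\le2g_0$. ∎
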